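\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,24cm}]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\ka}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
\LARGE Orbits on Gizatullin Surfaces in Arbitrary Characteristic\\
and Surfaces without a $(-1)$-Completion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

{\small\noindent ABSTRACT. For every smooth Gizatullin surface over an algebraically closed field we describe an explicit finite set that is invariant under all automorphisms. If the surface has a $(-1)$-completion, this set is the whole complement of the big orbit, and we determine all orbits. Positive characteristic contributes additional points, with a second family of them in characteristic two. The hypothesis cannot be dropped. In every characteristic we construct smooth Gizatullin surfaces without a $(-1)$-completion, whose existence Kovalenko had presumed. They are not homogeneous, although they share the extended divisor and the configuration invariant with homogeneous surfaces. For arbitrary normal Gizatullin surfaces we give an effective description of the orbits.\par}

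\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\ka$ of characteristic $p\ge0$. By a \emph{Gizatullin surface} we mean a normal affine surface $V$ with a \emph{standard completion} $(\bar V,D)$. Thus $\bar V$ is normal, projective and smooth along $D=\bar V\setminus V$, and $D=C_0\cup\dots\cup C_n$ is a normal crossing chain of smooth rational curves with self-intersections $[[0,0,w_2,\dots,w_n]]$, where $n\geq2$ and $w_t\le-2$. This convention leaves out the homogeneous surfaces $\A^2$ and $\A^1\times\ka^*$. The group $\Aut(V)$ has an orbit $O$ with finite complement, the \emph{big orbit} (\cite{Gi}, \cite{Du}). A smooth $V$ is \emph{homogeneous} if $O=V$.

Smooth non-homogeneous examples were found by Danilov and Gizatullin for $p>0$ (\cite{DG1}) and by Kovalenko for $p=0$ (\cite{Ko1}). Our starting point is Theorem 1.2 of \cite{Ko2}, on smooth complex surfaces with a $(-1)$-completion. It provides finite invariant subsets, and it gives the orbits when all feathers are attached to one component. In Section 3.2 of that article Kovalenko poses the problem of classifying the non-homogeneous surfaces in every characteristic. He also presumes that surfaces without a $(-1)$-completion exist. We address both questions.

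Let $V$ be smooth. The pencil $|C_0|$ has one degenerate fiber. It consists of $C_2,\dots,C_n$ and of further curves, the \emph{feathers}. One speaks of a \emph{$(-1)$-completion} if all feathers are $(-1)$-curves. In the blow-up $\bar V\to\PP^1\times\PP^1$ defined by $|C_0|$ and $|C_1|$, each feather $F$ is created on some component $C_t$, and we say that $F$ \emph{belongs to} $C_t$. It has a \emph{matching feather} $F^\vee$ in the reversed completion (\cite{FKZ1}). A component $C_t$, $t\geq 2$, is \emph{inner} if it is created by blowing up the intersection point of two boundary components, and \emph{outer} otherwise. The inner components between two consecutive outer ones form a \emph{block}, which may be empty. Label these two outer components $(1,0)$ and $(0,1)$, from left to right, and give each new inner component the sum of the labels of its two neighbors. An inner component with label $(\alpha,\beta)$ is called
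\[
\text{\emph{left-mobile} if }\alpha=1\text{ and }\alpha+\beta\neq0\text{ in }\ka,\qquad
\text{\emph{right-mobile} if }\beta=1\text{ and }\alpha+\beta\neq0\text{ in }\ka .
\]
Let $E\subseteq V$ be the finite set consisting of the following points.
\begin{itemize}
\item[(a)] The points of $F_1\cap F_2^\vee$, where $F_1,F_2$ belong to inner components $C_i,C_j$ of the same block, $i\le j$, $C_i$ is not left-mobile and $C_j$ is not right-mobile.
\item[(b)] If $p=2$, the \emph{nuclei} of Definition \ref{DfNucleus}. Each of these comes from two adjacent outer components with one feather each.
\end{itemize}
Finally, let $\Gamma$ be the symmetry group of the configuration of base points of the feathers (Definition \ref{DfGamma}). It acts on $E$ by explicit rescalings of coordinates, possibly followed by a reversal.

\begin{thm}\label{Main}
Let $V$ be a smooth Gizatullin surface over $\ka$, with any standard completion.
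\begin{itemize}
\item[(1)] The set $E$ is invariant under $\Aut(V)$, and every automorphism acts on $E$ as an element of $\Gamma$.
\item[(2)] If $V$ admits a $(-1)$-completion, then the orbits of $\Aut(V)$ are $O=V\setminus E$ and the orbits of $\Gamma$ on $E$.
\end{itemize}
\end{thm}

\begin{cor}\label{Hom}
A homogeneous smooth Gizatullin surface satisfies the following conditions.
\begin{itemize}
\item[(1)] In each block, the components with feathers either all have $\alpha=1$ or all have $\beta=1$.
\item[(2)] No inner component with feathers has $\alpha+\beta=0$ in $\ka$.
\item[(3)] There is no nucleus.
\end{itemize}
For surfaces that admit a $(-1)$-completion these conditions are also sufficient.
\end{cor}

One would like Theorem \ref{Main} (2) to hold for all smooth Gizatullin surfaces. This is false over every field $\ka$, in particular over $\mathbb C$.

\begin{thm}\label{Exotic}
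For every $\ka$ and every $r\ge1$ there is a family $(V_t)_{t\in\A^1}$ of smooth Gizatullin surfaces with the following properties.
\begin{itemize}
\item[(1)] All $V_t$ have the same configuration of base points. Their extended divisors, formed by the boundary and the feathers, have the same weighted dual graph. Moreover, $E=\emptyset$.
\item[(2)] The surfaces $V_t$, $t\ne0$, are homogeneous and isomorphic to each other.
\item[(3)] The surface $V_0$ admits no $(-1)$-completion. It has at least $r$ points outside its big orbit, lying on $(-1)$-feathers of an outer component.
\end{itemize}
\end{thm}

So no criterion in terms of the graph of the extended divisor and the configuration invariant can decide homogeneity in general. For surfaces without a $(-1)$-completion we do not obtain a closed formula for the orbits. Instead, Theorem \ref{General} describes the orbits on every normal Gizatullin surface, in every characteristic, by finitely many explicit polynomial equations.

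Our method builds on the presentations and elementary shifts of Flenner, Kaliman and Zaidenberg (\cite{FKZ1}), on the coordinates for inner components in \cite{Ko1} and \cite{Ko2}, and on the factorization theorem of Blanc and Dubouloz (\cite{BD}). We let the shifts act on the family of all presentations with a given configuration. The $(-1)$-completions then lie in one dense orbit, and Theorem \ref{Exotic} comes from a smaller orbit. A related phenomenon is known for $p=2$, where the Danilov--Gizatullin isomorphism theorem fails (\cite{DG2}, \S9; see also \cite{FKZ2}).

Section 2 sets up the presentations in arbitrary characteristic. In Section 3 we study the shifts and determine the orbits. Section 4 contains the proof of Theorem \ref{Exotic}.

\section{Preliminaries}

\subsection{Frames and reversions}

Let $(\bar V,D)$ be a standard completion of a normal Gizatullin surface $V$. Choose functions $x,y$ with pole divisors $C_1,C_0$, respectively, such that $y$ vanishes on $C_2$. We call $(x,y)$ a \emph{frame} of $V$. It defines a birational morphism from the minimal resolution of $\bar V$ to $\PP^1\times\PP^1$. All centers lie over the affine line $\{y=0\}$, and $C_2$ is the proper transform of the closure of this line. The frame determines the completion. Indeed, as $w_t\le-2$, the resolution is the smallest blow-up of $\PP^1\times\PP^1$ that contains the minimal resolution of $V$.

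Elementary transformations at intersection points of the boundary move the pair of zeros to the right, from $[[\dots,0,0,w_t,\dots]]$ to $[[\dots,w_t,0,0,\dots]]$. When the pair reaches the end we obtain the \emph{reversed completion}.

\begin{prop}[\cite{BD}]\label{Fact}
Any two frames of $V$ are joined by a finite chain of frames in which each step either has the form $(x,y)\mapsto(\lambda x+f(y),\nu y)$ with $\lambda,\nu\in\ka^*$, $f\in\ka[y]$, or passes to a frame of the reversed completion.
\end{prop}

This is Theorem 3.0.2 of \cite{BD}, combined with the descriptions of fibered maps and reversions in Lemma 2.2.3 and Section 2.3 there. These results hold over any field. They are stated for boundaries of type $[[0,-1,w_2,\dots,w_n]]$, which we obtain by blowing up $C_0\cap C_1$ and contracting $C_0$. Our reversion becomes the one centered at the image of $C_0$, and the substitutions $x\mapsto x+\lambda y$ yield all other centers.

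\subsection{Presentations}

\begin{df}
A \emph{configuration} $\cQ$ consists of monic polynomials $Q_1,\dots,Q_N$ and, for each $s<N$, of a \emph{block}. A block is a sequence of vectors $m_i=(\alpha_i,\beta_i)\in\mathbb Z_{\ge0}^2$,
\[
m_0=(1,0),\ m_1,\ \dots,\ m_h,\ m_{h+1}=(0,1),\qquad \det(m_i,m_{i+1})=1,\quad h\ge0,
\]
with polynomials $R_1,\dots,R_h$ such that $R_i(0)=1$. We suppress $s$ in the notation for a block. The indices $s$ are the \emph{outer nodes}, and the indices $1\le i\le h$ are the \emph{inner nodes} of the block. We order all nodes from left to right, with block $s$ between the outer nodes $s$ and $s+1$. A \emph{presentation} is a configuration together with \emph{marks}
\[
\sigma=(a_1,\dots,a_{N-1};\,b_2,\dots,b_N)\in S:=\A^{2N-2}.
\]
\end{df}

Starting from $(x_1,y_1)=(x,y)$ we define elements of $\ka(x,y)$ by
\begin{gather}
z_s=\frac1{\rho_s}=\frac{y_s}{Q_s(x_s)},\qquad X_0=x_s-a_s,\qquad Y_0=\frac{X_0}{z_s},\label{Outer}\\
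\xi_i=X_{i-1}^{\alpha_i}Y_{i-1}^{\beta_i},\qquad X_i=X_{i-1}R_i(\xi_i)^{-\beta_i},\qquad Y_i=Y_{i-1}R_i(\xi_i)^{\alpha_i},\label{Inner}\\
x_{s+1}=b_{s+1}+Y_h,\qquad y_{s+1}=X_h/Y_h.\label{Next}
\end{gather}
Write $\chi_i^m$ for the monomial in $X_i,Y_i$ with exponent $m\in\mathbb Z^2$. Then
\begin{equation}\label{Mutation}
\chi_i^m=\chi_{i-1}^m\,R_i(\xi_i)^{\det(m_i,m)},
\end{equation}
which is a mutation of the kind studied in \cite{GHK}. Put $u_i=\chi_{i-1}^{-m_{i+1}}$ and $v_i=\chi_i^{m_{i+1}}$. To the nodes we attach the charts
\[
U_s=\{y_s\rho_s=Q_s(x_s)\},\qquad U_{s,i}=\{u_iv_i=R_i(\xi_i),\ \xi_i\ne0\}.
\]
Between consecutive nodes we place the \emph{cylinders} $Z_i=\operatorname{Spec}\ka[X_i,(X_i/Y_i)^{\pm1}]$, $0\le i\le h$. Note that $Z_0=\{\rho_s\neq0\}\subseteq U_s$ and $Z_h=\{y_{s+1}\ne0\}\subseteq U_{s+1}$. The first and the last cylinder are $\{y_1\ne0\}\subseteq U_1$ and $\{\rho_N\ne0\}\subseteq U_N$.

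A root $c$ of $Q_s$ or of $R_i$ gives a \emph{feather} $F$ and a \emph{dual feather} $F^\vee$:
\begin{align*}
F&=\{x_s=c,\ y_s=0\},& F^\vee&=\{x_s=c,\ \rho_s=0\}&&\text{in }U_s,\\
F&=\{\xi_i=c,\ u_i=0\},& F^\vee&=\{\xi_i=c,\ v_i=0\}&&\text{in }U_{s,i}.
\end{align*}
The feather is an affine line with coordinate $\rho_s$ or $v_i$.

Number all nodes by $t=2,\dots,n$, and let $f_t$ be the function $x_s$ or $\xi_i$ of the node $t$. Put $f_1=y$ and $f_{n+1}=y^\vee:=\rho_N$. Let $f_t^+=x_s-a_s$ and $f_t^-=x_s-b_s$ where these marks exist, and $f_t^\pm=f_t$ otherwise. Formulas \eqref{Outer}--\eqref{Mutation} give
\begin{equation}\label{Relation}
f_{t-1}^+f_{t+1}^-=P_t(f_t),\qquad 2\le t\le n .
\end{equation}
At an inner node, $P_t=\xi^{e}R_i(\xi)$ with $m_{i-1}+m_{i+1}=em_i$. At an outer node,
\[
P_t=(x-a_s)^{k}(x-b_s)^{k'}Q_s(x),
\]
where $m_1=(k-1,1)$ in block $s$ and $m_h=(1,k'-1)$ in block $s-1$; the exponent is $0$ if the block does not exist. Such relations are familiar from deformations of cyclic quotient singularities (\cite{St}). We put $w_t=-\deg P_t$ and \emph{always assume} $w_t\le-2$. A non-empty block has a node with $e=1$, so at least one of its $R_i$ is non-constant.

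\begin{lemma}\label{Construction}
The charts and cylinders glue to a surface $V_\sigma$. It is the complement of a chain $C_0\cup\dots\cup C_n$ of type $[[0,0,w_2,\dots,w_n]]$ in a blow-up $\bar V_\sigma$ of $\PP^1\times\PP^1$. Moreover:
\begin{itemize}
\item[(1)] $V_\sigma$ is the disjoint union of the first cylinder and the feathers. A feather meets no cylinder to the left of its node.
\item[(2)] $1/f_{t+1}^-$ is a local equation of $C_t$ along $C_t\setminus C_{t-1}$, for $2\le t\le n$.
\end{itemize}
The surfaces $V_\sigma$ are the fibers of a variety $\cV\to S$ of dimension $2N$.
\end{lemma}

\begin{proof}
Begin with $\PP^1\times\PP^1$ and the boundary $C_0\cup C_1\cup C_2$. Suppose that the plane with coordinates $(x_s,y_s)$ is open in the surface built so far, and that it meets the boundary in the line $\{y_s=0\}$ on the last component. Blow up the ideal $(y_s,Q_s(x_s))$. The preimage of the plane is the union of $U_s$ and the plane $(x_s,z_s)$, and the proper transform of the boundary is $\{z_s=0\}$.

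If $s<N$, blow up $(a_s,0)$ in this plane and then intersection points of the boundary, adding all these exceptional curves to the boundary. We do this so as to obtain toric curves $H_0,\dots,H_{h+1}$, where $(X_0,Y_0)$ has orders $(\beta_i,-\alpha_i)$ along $H_i$. Here $H_0$ is the old component. Let $T_i$ be the toric surface with coordinates $X_i,Y_i$ whose fan has the consecutive rays $(\beta_i,-\alpha_i),\dots,(1,0),(1,1)$. The complement of $H_i\cup\dots\cup H_{h+1}$ in $T_i$ is $Z_i$.

The surface $T_0$ is open in ours. Suppose that $T_{i-1}$ is. The function $\xi_i$ is regular on $T_{i-1}\setminus H_{i-1}$ and on $T_i$, and \eqref{Mutation} identifies their open subsets $\{R_i(\xi_i)\ne0\}$. Their open subsets $\{\xi_i\ne0\}$ are copies of $\ka^*\times\A^1$, with coordinates $(\xi_i,u_i)$ and $(\xi_i,1/v_i)$. So after blowing up the ideal $(u_i,R_i(\xi_i))$, the preimage of $T_{i-1}\setminus H_{i-1}$ is $U_{s,i}\cup T_i$. Finally, $T_h\setminus H_h$ is the plane $(x_{s+1},y_{s+1})$, and the process continues.

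Counting the blow-ups on each component gives the weights. Each blow-up of an ideal adds exactly the feathers of its node to the complement of the boundary, which proves (1). On $T_i$, the chart with coordinates $\chi_i^{m_i},\chi_i^{-m_{i+1}}$ contains $H_i\setminus H_{i-1}$, and no later center lies on $H_i$. This proves (2) for $t<n$; for $t=n$ the equation is $z_N$. The whole construction can be carried out over $S$, with the same charts.
\end{proof}

\begin{lemma}\label{Existence}
Let $(x,y)$ be a frame of a standard completion $\bar V$ of $V$. There is a presentation with $(x_1,y_1)=(x,y)$ such that the minimal resolution of $\bar V$ factors through $\bar V_\sigma$. It is unique up to translations of $x_2,\dots,x_N$.

If $V$ is smooth, then $V=V_\sigma$ and all $Q_s,R_i$ have simple roots. In this case $\bar V$ is a $(-1)$-completion if and only if $Q_s(a_s)\ne0$ for all $s<N$.
\end{lemma}

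\begin{proof}
We reorder the point blow-ups that lead from $\PP^1\times\PP^1$ to the resolution. Suppose that we have reached the plane $(x_s,y_s)$, with $\{y_s=0\}\subseteq C_t$, and that no later boundary component has been created. For $c\in\ka$, let $\mu(c)$ be the number of remaining blow-ups with centers over $x_s=c$ on successive proper transforms of $C_t$. Performing the first $j$ of them gives the minimal resolution of the blow-up of $(y_s,(x_s-c)^j)$.

If $t<n$, the curves $C_{t+1},\dots,C_n$ lie over a single point $a_s$. The last of the $\mu(a_s)$ exceptional curves meets $C_t$, so it is $C_{t+1}$. Let the $(j+1)$-st be the first one that belongs to $D$, and call it $C_{t'}$. Let $Q_s$ have multiplicity $j$ at $a_s$ and multiplicity $\mu(c)$ at every other point $c$. If $t=n$, use $\mu(c)$ everywhere. For $t<n$ the curve $C_{t'}$ arises from the point $(x_s,z_s)=(a_s,0)$. The components between $C_t$ and $C_{t'}$ arise by blowing up intersection points, and they define the vectors $m_i$. Let the $R_i$ record, with multiplicities, the remaining blow-ups on these components. None of these blow-ups creates a component of $D$, since $D$ is a chain. Now continue with $C_{t'}$.

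At the end no center is left on $D$. No other center is left either, since the minimal resolution has no $(-1)$-curve disjoint from $D$. The curves contracted to points of $\bar V_\sigma$ are disjoint from $D$, so they are contracted in the affine surface $V$ as well.

In any presentation, the curves coming from the ideals are not in $D$, whereas the curve coming from $(a_s,0)$ is. Hence all choices above are forced, except for the $b_s$. Finally, a feather of a smooth $V$ contains a later center if and only if it comes from a root $a_s$ of $Q_s$.
\end{proof}

\subsection{The reversed presentation}

Reverse the order of the nodes and interchange $a\leftrightarrow b$ and $\alpha\leftrightarrow\beta$. This gives the \emph{reversed presentation}. Formulas \eqref{Outer}--\eqref{Next} are preserved if we also interchange $X\leftrightarrow Y$ and $y_s\leftrightarrow\rho_s$. Thus the reversed presentation has the same charts and defines the same variety $\cV$, with feathers and dual feathers interchanged. Every statement below therefore has a \emph{mirror image}.

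The next lemma extends the description of the correspondence fibration in \cite{FKZ1} and \cite{Ko2}. It shows that the dual feathers are the matching feathers of the introduction.

\begin{lemma}\label{Reversal}
In the situation of Lemma \ref{Existence}, $(x_N,y^\vee)$ is a frame of the reversed completion. No curve in $V$ is contracted by $(y,y^\vee)$.
\end{lemma}

\begin{proof}
Move the pair of zeros until it stands just before $C_t$. We claim that the two $0$-curves $A,B$ are the pole divisors of $f_{t-1},f_t$. This holds for $t=2$. Assume it for $t$. Near the fiber $B$ of $f_t$, the function $f^+_{t-1}$ is a fiber coordinate with pole $A$ and zero $C_t$. The next $-w_t$ elementary transformations are centered on $A$. They replace $B$ by a fiber $B'$ with coordinate $f_{t-1}^+f_t^{w_t}$, or equivalently $1/f_{t+1}^-$, by \eqref{Relation}. With Lemma \ref{Construction} (2), we see that $1/f_{t+1}^-$ is now a local equation along the whole $0$-curve $C_t$. So $f_{t+1}$ is constant on the members of $|C_t|$. It has degree one on the section $B'$, hence its pole divisor is $C_t$. This proves the claim, and the last step gives the first assertion.

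A curve in $V$ has a branch at infinity. Let $o_t\geq0$ be the pole order of $f_t$ on this branch. Some $o_t$ is positive, by Lemma \ref{Construction} (2). By \eqref{Relation} we have $o_{t-1}+o_{t+1}\ge2o_t$ for $2\le t\le n$. Hence $o_1>0$ or $o_{n+1}>0$.
\end{proof}

A point $q\in V_\sigma$ with $y(q)=y^\vee(q)=0$ lies on a unique feather and on a unique dual feather. We call their nodes the \emph{entry node} $I$ and the \emph{exit node} $J$ of $q$. Consider a point on a feather of some node, or in the cylinder just before that node. By the equations of the charts, it lies in the next cylinder unless it is on a dual feather of that node. Therefore $I\le J$, and $q$ lies exactly in the cylinders between $I$ and $J$.

\begin{lemma}\label{Polynomials}
Let $F$ be a feather of an inner node $i$ of block $s$, or a feather of the outer node $s$ with root $c\ne a_s$; in the second case put $i=0$. Let $v$ be the coordinate on $F$. Then $\xi_{i+1},\dots,\xi_h$, $Y_h$ and $1/y_{s+1}$ restrict to non-constant polynomials in $v$. For $i<j\le h$, the dual feather of a root $c'$ of $R_j$ meets $F$ exactly in the solutions of $\xi_j(v)=c'$.
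\end{lemma}

\begin{proof}
Let $m$ be one of $m_{i+1},\dots,m_{h+1},(-1,1)$. On $F$, the monomial $\chi_i^m$ is a non-zero multiple of $v^{\det(m_i,m)}$, and the exponent is positive. By \eqref{Mutation}, each node $k$ between $i$ and $m$ multiplies it by a positive power of $R_k(\xi_k)$. The first assertion follows by induction. We also see that $\xi_j$ vanishes at $v=0$ and at the zeros of $R_k(\xi_k)$ for $i<k<j$. So a solution of $\xi_j(v)=c'$ lies in $Z_i,\dots,Z_{j-1}$, and then on the dual feather of $c'$. The converse is clear.
\end{proof}

\section{The Orbits of the Automorphism Group}

\subsection{Symmetries and shifts}

\begin{df}\label{DfGamma}
Given $\lambda_1,\nu_1\in\ka^*$ and $\mu_1,\dots,\mu_N\in\ka$, put $\nu_{s+1}=\nu_s\lambda_s^{-\deg Q_s}$ and $\lambda_{s+1}=\lambda_s/\nu_{s+1}$. The \emph{affine change}
\[
(x_s,y_s)\mapsto(\lambda_sx_s+\mu_s,\nu_sy_s),\qquad (X_i,Y_i)\mapsto(\lambda_sX_i,\lambda_{s+1}Y_i)\quad\text{in block }s
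\]
takes a presentation to another one. It applies $x\mapsto\lambda_sx+\mu_s$ to $a_s$, $b_s$ and the roots of $Q_s$, and it multiplies the roots of $R_i$ by $\lambda_s^{\alpha_i}\lambda_{s+1}^{\beta_i}$. The group $\Gamma$ consists of the affine changes, possibly followed by reversal, that take $\cQ$ to itself. It is an algebraic group acting on $S$ and on $\cV$.
\end{df}

Let $f\in y\ka[y]$. We regard its coefficients and the marks as indeterminates, generating a ring $\Lambda$. Write $\cO(x,y)$ for the localization of $\Lambda[x,y]$ at $1+(y)$. Coordinates with a tilde are those computed from $(\tilde x_1,\tilde y_1)=(x+f(y),y)$, using the old marks $a_s$ and new marks $\tilde b_s$.

\begin{lemma}\label{Shift}
There are unique $\tilde b_s\in\Lambda$ such that, for all $s$,
\begin{equation}\label{Form}
\tilde x_s=x_s+y_sA_s,\qquad \tilde y_s=y_s(1+y_sB_s),\qquad A_s,B_s\in\cO(x_s,y_s).
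\end{equation}
Put $\varphi_s(x)=A_s(x,0)$, $\psi_s(x)=B_s(x,0)$ and $\delta_s=Q_s(a_s)\varphi_s(a_s)$. Then $\tilde b_{s+1}=b_{s+1}-\delta_s$, and the following hold.
\begin{itemize}
\item[(1)] The substitution defines an automorphism $\tau_f$ of $\cV$ over $(a;b)\mapsto(a;\tilde b)$. It depends algebraically on $f$, and $\tau_f\tau_g=\tau_{f+g}$.
\item[(2)] $\tau_f$ maps each feather to the feather of the same root $c$, by a translation of its coordinate. At the outer node $s$ the translation is by $Q_s'(c)\varphi_s(c)$. At an inner node $i$ of block $s$ it is trivial if $\alpha_i\ge2$. If $\alpha_i=1$, it is by $(\alpha_i+\beta_i)R_i'(c)\delta_s$ times a non-zero constant.
\item[(3)] Say that $\tau_f$ has \emph{order $\ge d$ at $s$} if $\tilde x_s\equiv x_s$ and $\tilde y_s/y_s\equiv1$ modulo $y_s^d$. If this holds with $d\ge2$, then $\varphi_s=0$, and $\tau_f$ has order $\ge d-1$ at $s+1$.
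\item[(4)] If $f=\lambda y^s$, then $\varphi_t=0$ for $t<s$, $\varphi_s=\lambda\prod_{t<s}Q_t(a_t)^{s-t+1}$ and $\psi_s=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume \eqref{Form} for $s$, drop this index, and write $Y=Y_0$. From $y=zQ(x)$ we get
\begin{equation}\label{Step}
\tilde x=x+z\hat A,\qquad \tilde z=z(1+z\hat B),\qquad \tilde Y=\frac{Y+\hat A}{1+z\hat B},
\end{equation}
where $\hat A=QA$ and $\hat B$ lie in $\cO(x,z)$, and $\hat B(x,0)=Q\psi-Q'\varphi$. As $x=a+zY$, we have $\tilde Y\equiv Y+\delta$ modulo $z$. In the coordinates $Y_{i-1}$ and $X_{i-1}/Y_{i-1}$, the function $\xi_i$ is a monomial divisible by the second coordinate. So \eqref{Inner} and its inverse show that $\cO(Y,z)=\cO(Y_h,y_{s+1})$ and
\begin{equation}\label{Block}
Y_h\equiv Y+z\theta_s(Y),\qquad y_{s+1}/z\equiv1+z\eta_s(Y)\pmod{z^2},
\end{equation}
where, summing over the inner nodes of block $s$ with $\alpha_i=1$,
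\begin{equation}\label{Theta}
\theta_s(Y)=\sum R_i'(0)Y^{\beta_i+2},\qquad \eta_s(Y)=-\sum(\beta_i+1)R_i'(0)Y^{\beta_i+1}.
\end{equation}
Hence \eqref{Form} holds for $s+1$ exactly when $\tilde b_{s+1}=b_{s+1}-\delta$.

If the order is $\ge d\geq 2$, then \eqref{Step} and \eqref{Block} give
\[
\tilde Y_h\equiv Y_h+\hat A,\qquad \tilde y_{s+1}/y_{s+1}\equiv1\pmod{z^d}.
\]
Here $z^{d-1}$ divides $\hat A$, which proves (3). If moreover $A\equiv\mu y^{d-1}$ modulo $y^d$ with $\mu\in\Lambda$, then $\hat A\equiv\mu Q(a)^dz^{d-1}$ modulo $z^d$. This proves (4) by induction.

The substitution is regular on the first cylinder. Near $\{y_s=0\}\subseteq U_s$ we have
\[
\tilde\rho=\frac{Q(x+yA)}{y(1+yB)}\equiv\rho+Q'(x)A\pmod y,
\]
so it is regular there and acts on the feathers as stated.

Now fix an inner node $i$ and put $u=u_i$, $\alpha=\alpha_i$, $\beta=\beta_i$. We work in the local ring of $T_{i-1}$ at a point $\xi_i=c$, $u=0$. Up to units, $X_0$, $1/Y$ and $z$ equal $u^\beta$, $u^\alpha$ and $u^{\alpha+\beta}$. We claim that
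\[
\tilde X_j/X_j\equiv\tilde Y_j/Y_j\equiv1+\delta/Y\pmod{u^{\alpha+1}},\qquad 0\le j<i .
\]
For $j=0$ this follows from \eqref{Step}. For $0<j<i$, the function $\xi_j$ is divisible by $u$. So the claim for $j-1$ gives $R_j(\tilde\xi_j)/R_j(\xi_j)\equiv1$ modulo $u^{\alpha+1}$, and hence the claim for $j$. Consequently $\tilde u/u\equiv1$ modulo $u$, and
\[
\tilde\xi_i\equiv\xi_i\bigl(1+(\alpha+\beta)\delta/Y\bigr)\pmod{u^{\alpha+1}}.
\]
Thus $\tilde v_i=R_i(\tilde\xi_i)/\tilde u$ is regular along the feather in $U_{s,i}$. On the feather it equals
\[
v_i+(\alpha+\beta)\,\delta\,cR_i'(c)/(uY).
\]
The function $1/(uY)$ vanishes there if $\alpha\geq2$, and is a non-zero constant there if $\alpha=1$. This proves (2), and $\tau_f$ is regular by Lemma \ref{Construction} (1). The form \eqref{Form} is stable under composition. So the uniqueness of the $\tilde b_s$ gives $\tau_f\tau_g=\tau_{f+g}$, and (1) follows.
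\end{proof}

We call the $\tau_f$ \emph{shifts} and their mirror images $\tau_f^\vee$ \emph{dual shifts}. Shifts change only the marks $b_s$, and dual shifts only the marks $a_s$. Let $\cG$ be the group that they generate. By the uniqueness in Lemma \ref{Shift}, affine changes conjugate shifts to shifts and dual shifts to dual shifts. In particular, $\Gamma$ normalizes $\cG$.

\begin{cor}\label{Omega}
The set $\Omega=\{\prod_{s<N}Q_s(a_s)\ne0\}\cup\{\prod_{s>1}Q_s(b_s)\ne0\}\subseteq S$ lies in one orbit of $\cG$.
\end{cor}

\begin{proof}
On the first set, $\tau_{\lambda y^s}$ fixes $b_2,\dots,b_s$ and translates $b_{s+1}$ by a non-zero multiple of $\lambda$. So $b$ can be changed arbitrarily there. Likewise $a$ can be changed arbitrarily on the second set. Alternating these changes joins any two points of $\Omega$.
\end{proof}

\subsection{Orbits on an arbitrary Gizatullin surface}

Let $W$ be the set of products $\tau_f\tau_g^\vee$ with $\deg f,\deg g\le N$. It depends on $2N$ parameters. Write $W^k$ for the set of $k$-fold products.

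\begin{thm}\label{General}
Let $(\cQ,\sigma)$ be a presentation of a normal Gizatullin surface $V$, and let $\pi:V_\sigma\to V$ be the morphism given by Lemma \ref{Existence}.
\begin{itemize}
\item[(1)] Every presentation of $V$ arises from some $(\cQ,g\sigma)$, $g\in\cG$, by an affine change and possibly a reversal. The automorphisms of $V$ are exactly the maps induced by the elements of $\Gamma\cG$ that fix $\sigma$.
\item[(2)] For $q\in V_\sigma$, the point $\pi(q)$ lies outside $O$ if and only if $y(wq)=0$ for all $w\in W^{2N}$.
\item[(3)] Two points of $V$ lie in the same orbit if and only if they have preimages $q,q'\in V_\sigma\subseteq\cV$ with $q'\in\Gamma W^{4N}q$.
\end{itemize}
\end{thm}

\begin{proof}
(1) By Lemmas \ref{Reversal} and \ref{Shift}, each step in Proposition \ref{Fact} is realized on presentations by a shift or a reversal, together with an affine change. We can move all affine changes and reversals to the end of the chain. The uniqueness in Lemma \ref{Existence} now gives the first assertion.

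If $\phi\in\Aut(V)$, the frame $(x\circ\phi,y\circ\phi)$ again has the presentation $(\cQ,\sigma)$. We thus obtain an element of $\Gamma\cG$ that fixes $\sigma$ and acts on $x,y$ as $\phi$ does. It therefore induces $\phi$. Conversely, automorphisms of $V_\sigma$ descend to $V$, because $V_\sigma$ and $V$ have the same regular functions.

For the rest we need two observations. First, the shifts $\tau_{\lambda y^N}$ fix the marks and are transitive on each line $\{y=c\}$, $c\ne0$. The mirror statement holds for the lines $\{y^\vee=c'\}$, $c'\neq0$. Each line of the first kind meets each line of the second kind, since $y^\vee$ is a non-constant polynomial on it by Lemma \ref{Reversal}. So $O$ contains the complement of the finite set $\{y=y^\vee=0\}\subseteq V$.

Second, a shift with $y^{N+1}\mid f$ fixes the marks and all points of the feathers, by Lemma \ref{Shift}. Every other point is moved by it as by some $\tau_{\lambda y^N}$. Hence $W$ generates a group with the same orbits as $\cG$. We now use the standard argument of \cite{Bo}, I.2.2. The closures of the sets $W^kq$ form an increasing chain of irreducible sets, which is stationary as soon as two consecutive terms agree. As $\dim\cV=2N$, the constructible set $W^{2N}q$ is dense in $\cG q$. For $q'\in\cG q$ the same holds for $(W^{-1})^{2N}q'$. These two sets meet, so $\cG q=W^{4N}q$.

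Now (3) follows from (1). If $y(gq)\ne0$ for some $g\in\cG$, then $\pi(q)\in O$ by the first observation, applied to the marks $g\sigma$. Conversely, a point of $O$ is moved by an automorphism to a point with $yy^\vee\ne0$. This condition is preserved by $\Gamma$, so (1) gives $g\in\cG$ with $y(gq)\ne0$. By density we may take $g\in W^{2N}$. This proves (2).
\end{proof}

\subsection{Characteristic two}

For the rest of this section, all $Q_s$ and $R_i$ have simple roots. Recall the polynomials $\theta_s$ from \eqref{Theta}.

\begin{df}\label{DfNucleus}
Let $p=2$. The outer node $s$ is \emph{left-flat} if the following conditions hold; they are void for $s=1$.
\begin{itemize}
\item[(i)] $\theta_{s-1}$ is additive, that is, all its exponents are powers of $2$.
\item[(ii)] $\theta_t'=0$ for all $t<s$.
\item[(iii)] $\theta_t=0$ and $Q_t=1$ for all $t<s$ with $t\equiv s \pmod 2$.
\end{itemize}
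The mirror notion is \emph{right-flat}. Suppose that block $s$ is empty, that $Q_s=x-c$ and $Q_{s+1}=x-c'$, that $s$ is left-flat and that $s+1$ is right-flat. The \emph{nucleus} of block $s$ is then the point
\[
(x_s,y_s,\rho_s)=\Bigl(c,\,0,\,\frac{c'-b_{s+1}}{c-a_s}\Bigr)\quad\text{or}\quad
(x_{s+1},y_{s+1},\rho_{s+1})=\Bigl(c',\,\frac{c-a_s}{c'-b_{s+1}},\,0\Bigr).
\]
\end{df}

The two expressions give the same point when both are defined. At least one is defined if $V_\sigma$ is affine. Indeed, if $a_s=c$ and $b_{s+1}=c'$, the feather of $c$ and the dual feather of $c'$ form a complete curve.

\begin{lemma}\label{Flat}
Let $p$ be arbitrary, let $s<N$, and let $c$ be a root of $Q_s$. The equation
\begin{equation}\label{Resonance}
(c-a_s)Q_s'(c)\varphi_s(c)=Q_s(a_s)\varphi_s(a_s)
\end{equation}
holds for all shifts and all marks if and only if $p=2$, $\deg Q_s=1$ and $s$ is left-flat.
\end{lemma}

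\begin{proof}
For $f=\lambda y^s$ the equation says that $Q_s(a)=Q_s'(c)(c-a)$ identically in $a$. This means that $\deg Q_s=1$ and $p=2$. Assume both. The polynomials $\varphi_s,\psi_s$ do not depend on $a_s$. So it remains to show that $\varphi_s(x)$ is constant in $x$, for all shifts and marks, exactly when $s$ is left-flat.

Put $\omega_t=\varphi_t'+\psi_t$, $Y=x-b_{t+1}$ and $\Delta g=g(Y+\delta_t)-g(Y)$. Expanding \eqref{Step} and \eqref{Block} to first order in $z$ gives
\begin{align*}
\varphi_{t+1}(x)&=\text{const}+Y\cdot\bigl[2Q_t'\varphi_t+Q_t(\varphi_t'-\psi_t)\bigr](a_t)+\Delta\theta_t,\\
\psi_{t+1}(x)&=\bigl[Q_t\psi_t-Q_t'\varphi_t\bigr](a_t)+\Delta\eta_t .
\end{align*}
For $p=2$ we have $\theta_t'+\eta_t=\theta_t/Y$, and these formulas yield
\[
\varphi_{t+1}=\text{const}+Y\,Q_t(a_t)\omega_t(a_t)+\Delta\theta_t,\qquad
\omega_{t+1}=(Q_t\varphi_t)'(a_t)+\Delta(\theta_t/Y).
\]
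We deduce the following equivalences, where each condition on $\varphi$ or $\omega$ is meant for all shifts and marks:
\begin{align*}
\varphi_{t+1}\text{ is constant}&\iff\theta_t\text{ is additive and }\omega_t=0,\\
\varphi_{t+1}'=0&\iff\theta_t'=0\text{ and }\omega_t=0,\\
\omega_{t+1}=0&\iff\theta_t=0,\ Q_t=1\text{ and }\varphi_t'=0 .
\end{align*}
The implications from right to left are immediate. For the others, first take $f=\lambda y^t$ and general marks. Then $\varphi_t$ is an arbitrary constant $\mu$, and $\omega_t=0$, $\delta_t=\mu Q_t(a_t)$. In the first line, $\Delta\theta_t$ is constant for every $\delta_t$, so $\theta_t$ is additive. In the second line $\theta_t'$ is constant, hence zero because $Y^3\mid\theta_t$. In the third line, put $Y=0$. The term linear in $\mu$ gives $Q_t'=0$, that is, $Q_t=1$, and the higher terms give $\theta_t=0$. Returning to arbitrary shifts and varying $a_t$, we obtain the conditions on $\omega_t$ and $\varphi_t'$.

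Since $\varphi_1$ is constant and $\omega_1=0$, iterating these equivalences gives (i)--(iii). Note that (i) implies $\theta'_{s-1}=0$.
\end{proof}

\subsection{The orbit decomposition}

\begin{proof}[Proof of Theorem \ref{Main}]
Write $V=V_\sigma$. By Lemma \ref{Polynomials}, the points of type (a) are finite in number, and their coordinates do not depend on the marks. The nuclei are indexed by their blocks. We use this to identify the sets $E$ in the fibers over $\Gamma\cG\sigma$. The definition of $E$ is compatible with affine changes and with reversal, so $\Gamma$ acts on $E$.

\medskip\noindent\textbf{Claim 1:} $\cG$ acts trivially on $E$.

A point of type (a) keeps its coordinate on $F_1$ under shifts, by Lemma \ref{Shift} (2). By the mirror statement it keeps its coordinate on $F_2^\vee$ under dual shifts. For a nucleus, assume first that $a_s\ne c$. On the feather of $c$ we have $x_{s+1}=b_{s+1}+(c-a_s)\rho_s$. A shift changes this value by the difference of the two sides of \eqref{Resonance}, which is zero. So shifts take the nucleus to the nucleus. By continuity this also holds for $a_s=c$. The same argument applies to dual shifts.

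Claim 1 and Theorem \ref{General} (1) prove assertion (1).

Now assume that $V$ admits a $(-1)$-completion. By Lemma \ref{Existence} and Theorem \ref{General} (1), the orbit $\cG\sigma$ meets $\Omega$, so it contains $\Omega$. Since $\Gamma$ preserves $\Omega$, it preserves $\cG\sigma$. So for each $\gamma\in\Gamma$ there is $g\in\cG$ with $g\gamma\sigma=\sigma$. The automorphism $g\gamma$ of $V$ acts on $E$ as $\gamma$. It remains to prove the following.

\medskip\noindent\textbf{Claim 2:} Every point $q\in V\setminus O$ belongs to $E$.

On the orbit $\cG q$ we have $y=y^\vee=0$. Consider the open subset of $S$ on which all $Q_s(a_s)$ and $Q_s(b_s)$ are non-zero. For each pair $(s,c)$, remove from it the closed set of marks at which \eqref{Resonance} holds for all shifts, unless this set is all of $S$. Do the same for the mirror equations. We get a dense open set $S^\circ\subseteq\Omega$.

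By Claim 1 we may replace $q$ by any point of $\cG q$. Among those over $S^\circ$, choose one whose entry node $I$ and exit node $J$ are as far apart as possible. Shifts preserve the entry node. Lying over $S^\circ$ and lying in a given cylinder are open conditions. So for general $f$ in any finite-dimensional space of polynomials, $\tau_fq$ has exit node $\geq J$, hence exactly $J$. The root of its dual feather depends continuously on $f$ near $f=0$, so it is constant. Thus:
\begin{equation}\label{Stay}
\text{for general $f$, the point $\tau_fq$ lies on the same dual feather as $q$.}
\end{equation}

\noindent\textbf{Case 1: No outer node $K$ satisfies $I<K\le J$.} Let $s$ be the last outer node $\le I$. Suppose that $I$ is outer or left-mobile. By Lemma \ref{Shift}, $\tau_{\lambda y^s}$ moves $q$ along its feather by a non-zero multiple of $\lambda$. The dual feathers of $J$ meet this feather in finitely many points. For $J=I$ this is clear, and for $J>I$ it is Lemma \ref{Polynomials}. These points do not depend on the marks $b$, which contradicts \eqref{Stay}.

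So $I$ is inner and not left-mobile. Then $I$ and $J$ lie in one block, and the mirror argument shows that $J$ is not right-mobile. Hence $q\in E$. The same conclusion holds if no outer node $K$ satisfies $I\le K<J$.

\medskip\noindent\textbf{Case 2: There are outer nodes $K,K'$ with $I<K\le J$ and $I\le K'<J$.} Let $s+1$ be the last outer node $\le J$, and put $q_\lambda=\tau_{\lambda y^s}q$. This shift fixes $b_2,\dots,b_s$ and translates $b_{s+1}$ by a non-zero multiple of $\lambda$. By Lemmas \ref{Shift} and \ref{Polynomials}, one of the following holds.
\begin{itemize}
\item[(A)] The shift acts trivially on the feather of $q$. Then $y_{s+1}(q_\lambda)$ is a non-zero constant, and $x_{s+1}(q_\lambda)$ has degree one in $\lambda$.
\item[(B)] $I$ is the outer node $s$ or a left-mobile node of block $s$. Then $x_{s+1}(q_\lambda)$ and $1/y_{s+1}(q_\lambda)$ are polynomials in $\lambda$, and the second one is non-constant.
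\end{itemize}

Suppose that $J$ is an inner node, necessarily of block $s+1$. By \eqref{Stay}, the coordinate of $q_\lambda$ on its dual feather is a rational function $u(\lambda)$. By the mirror image of Lemma \ref{Polynomials}, $x_{s+1}$ and $z_{s+1}$ are non-constant polynomials in $u$. As $x_{s+1}(q_\lambda)$ is a polynomial in $\lambda$, so is $u(\lambda)$, and hence so is $z_{s+1}(q_\lambda)$. All three factors of
\[
z_{s+1}\cdot Q_{s+1}(x_{s+1})\cdot(1/y_{s+1})=1
\]
are then polynomials in $\lambda$, so they are constant. This excludes (B). It also makes $u$, and thus $x_{s+1}$, constant, which excludes (A).

Hence $J$ is the outer node $s+1$. By \eqref{Stay}, $x_{s+1}(q_\lambda)$ is a constant root $c'$ of $Q_{s+1}$, so (B) holds. By the mirror argument $I$ is outer as well. Thus $I$ is the node $s$. Let $c$ be the root of the feather of $q$.

The sum $b_{s+1}+Y_h$ is constant along $q_\lambda$, so $Y_h$ has degree one on this feather. There we have $Y_h=(c-a_s)\rho_s\prod_i R_i(\xi_i)^{\alpha_i}$. A non-empty block would contribute a non-constant factor, so block $s$ is empty. Now \eqref{Stay} says that \eqref{Resonance} holds at the marks of $q$ for general, and hence for all, shifts. By the choice of $S^\circ$ it holds for all marks. Lemma \ref{Flat} shows that $p=2$, that $Q_s$ is linear and that $s$ is left-flat. Likewise $Q_{s+1}$ is linear and $s+1$ is right-flat. Since $x_{s+1}(q)=c'$, the point $q$ is the nucleus of block $s$.
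\end{proof}

\begin{proof}[Proof of Corollary \ref{Hom}]
We show that the three conditions mean $E=\emptyset$. Let $F_1,F_2$ belong to nodes $i\le j$ of a block. Then $F_1\cap F_2^\vee\neq\emptyset$ if $F_1=F_2$, and also if $i<j$, by Lemma \ref{Polynomials}. So there is no point of type (a) exactly when, for all nodes $i\le j$ with feathers, $i$ is left-mobile or $j$ is right-mobile. For $i=j$ this says that $\min(\alpha,\beta)=1$ and $\alpha+\beta\ne0$ in $\ka$. The labels $(\alpha,1)$ with $\alpha\geq2$ precede the labels $(1,\beta)$ with $\beta\ge2$. So the condition for $i<j$ says that these two kinds do not both carry feathers.
\end{proof}

\begin{ex}
Let $p>0$, $N=2$ and $Q_1=Q_2=1$. Take the labels $(1,1),\dots,(1,p-1)$, with a single feather, belonging to the last of them. There are two orbits, one of which is a point, as in the examples of \cite{DG1}. For $p=2$ this is the complement of a smooth conic, and the fixed point is the common point of its tangent lines.

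For $p=2$, $N=2$, linear $Q_1,Q_2$ and an empty block, we get a surface of type $[[0,0,-2,-2]]$. It has no inner component, but it has a fixed point, namely a nucleus.
\end{ex}

\begin{ex}
The exceptional components of \cite{Ko2} are those with $\alpha=1$. The invariant sets found there consist of the points $F\cap F^\vee$ with $\alpha,\beta\ge2$. The set $E$ can be larger even for $p=0$.

Take $N=2$, $Q_1=Q_2=1$, the labels $(2,1),(1,1),(1,2)$, and $R_1=R_3=1-\xi$, $R_2=1$. The boundary has type $[[0,0,-3,-2,-3,-2,-3]]$. On the feather of the first inner node we have $\xi_3=v^3$. For $p\ne3$ the complement of $O$ therefore consists of the three points $v^3=1$. They form one orbit, as one sees by taking for $\lambda_1=\lambda_2$ a cube root of unity. This example also shows that assertion (2) of \cite{Ko2}, Theorem 1.2, needs a correction. For a component that is exceptional only in the reversed completion, it holds for $F^\vee$ rather than for $F$.
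\end{ex}

\section{Smooth Gizatullin Surfaces without a $(-1)$-Completion}

We construct a presentation in which the shifts can change only one mark. By Lemma \ref{Shift} (3), the order of a shift drops by at most one at each outer node, and no mark moves while it is at least $2$. So we look for a sequence of nodes that raises the order. To start this process we need a special polynomial.

\begin{lemma}\label{Special}
There are an integer $l\ge3$, invertible in $\ka$, and a monic polynomial $Q$ with simple roots and $Q(0)Q(1)\ne0$, such that $K(T)=T(T^l-1)Q(T^l)$ satisfies
\[
K(T)\equiv\kappa(T-1)\pmod{(T-1)^4}\quad\text{for some }\kappa\in\ka .
\]
\end{lemma}

\begin{proof}
If $p>0$, take $Q=1$ and $l=p^e-1$ with $p^e\ge4$. Then $K=(T-1)^{p^e}-(T-1)$. If $p=0$, take $l=3$ and $14Q=14x^2-46x+59$. Then $K(1)=0$ and
\[
14K=14T^{10}-60T^7+105T^4-59T,\qquad 14K'=81+140(T^3-1)^3 .\qedhere
\]
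\end{proof}

In this section all blocks are empty. We write an outer node as a triple $(b_s,Q_s,a_s)$, ignoring $b_1$ and $a_N$. Choose a monic polynomial $P$ of degree $r$ with simple non-zero roots, and put
\[
\mathsf o=(0,1,0),\quad \mathsf f=(0,x,0),\quad \mathsf j=(0,1,1),\quad \mathsf q=(0,Q,1),\quad \mathsf m=(0,P,0).
\]
Let $L=l+8$, and consider the following sequence of $M=l+L+3$ nodes, where exponents denote repetition:
\[
\mathsf w=(\mathsf f\,\mathsf o^{\,l-2}\,\mathsf q\,\mathsf j)\,(\mathsf f\,\mathsf o^{\,L-2}\,\mathsf j)\,(\mathsf f\,\mathsf j).
\]
Our presentation $(\cQ,\sigma_0)$ is $\mathsf w\,\mathsf m\,\mathsf w^\vee$, where $\mathsf w^\vee$ is the reversal of $\mathsf w$. It has $N=2M+1$ nodes and equals its own reversal. Let $S_0\cong\A^2$ be the set of marks that differ from $\sigma_0$ only in $b_{l+1}$ and in the mirror mark $a_{N-l}$.

\begin{prop}\label{Frozen}
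The set $S_0$ is invariant under $\cG$. Over $S_0$, shifts and dual shifts preserve the coordinates of the $r$ points $F\cap F^\vee$ of the node $\mathsf m$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat a shift $\tau_f$, say with $f\equiv\lambda y$ modulo $y^2$.

\medskip\noindent\textbf{Step 1: The nodes $1,\dots,l+1$.} Put $\zeta=y_l$ and $\xi=x_l$. Then
\[
x_s=\zeta^{l-s}\xi\quad(1\le s\le l),\qquad y=\zeta^l\xi,\qquad y_2=\dots=y_l=\zeta .
\]
Let $\varepsilon=f(y)/x\in\ka[\xi,\zeta]$, so that $\varepsilon\equiv\lambda\zeta$ modulo $\zeta^{l+1}$. Computed with unchanged marks, the shift gives $\tilde\zeta=\zeta/(1+\varepsilon)$ and $\tilde x_s=x_s(1+\varepsilon)^s$. These expressions have the form \eqref{Form}. So $b_2,\dots,b_l$ are indeed unchanged.

At the next node the coordinates are
\[
z=y_{l+1}=\zeta/Q(\xi),\qquad Y=x_{l+1}-b_{l+1}=(\xi-1)/z .
\]
In $\ka[Y][[z]]$, the element $\xi=1+zY$ has an $l$-th root $T\equiv1$ modulo $z$, and $\zeta/z$ is a unit. We have $Y=K(T)/(T\zeta)$. The shift multiplies $T$ by $1+\varepsilon$ and fixes $T\zeta$. By Lemma \ref{Special},
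\[
\tilde Y-Y=\frac{K(T+T\varepsilon)-K(T)}{T\zeta}\equiv\kappa\,\frac{\varepsilon}{\zeta}\equiv\kappa\lambda\pmod{z^3}.
\]
Hence $b_{l+1}$ is translated by $-\kappa\lambda$, and
\begin{equation}\label{Start}
\tilde x_{l+1}\equiv x_{l+1}\pmod{y_{l+1}^3},\qquad \tilde y_{l+1}/y_{l+1}\equiv1\pmod{y_{l+1}}.
\end{equation}

\medskip\noindent\textbf{Step 2: Raising the order.} Let the node $s$ have $Q_s=1$ and be followed by $\mathsf f\,\mathsf o^{\,k-2}\,\mathsf j$, with $k\ge2$. Assume that $\tilde x_s\equiv x_s$ modulo $y_s^d$ and $\tilde y_s/y_s\equiv1$ modulo $y_s^e$, where $d\ge3$ and $e\ge1$. We claim that $b_{s+1},\dots,b_{s+k}$ are unchanged, and that the order at $s+k$ is at least
\[
d^*=\min\{(d-2)k+1,\ ek\}.
\]
Put $X=x_s-a_s$, $\zeta=y_{s+k}$ and $\xi=x_{s+k}$. Then
\[
X=\zeta^{2k-1}\xi^2,\qquad y_s=\zeta^k\xi,\qquad y_s^d/X=\zeta^{(d-2)k+1}\xi^{d-2}.
\]
So the shift multiplies every Laurent monomial in $X,y_s$ by a factor congruent to $1$ modulo $\zeta^{d^*}$. The functions $x_{s+i}=\zeta^{k-i}\xi$ and $y_{s+i}$, $1\le i\le k$, are such monomials, and $\zeta$ divides $y_{s+i}$.

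Suppose that $b_{s+1},\dots,b_{s+i-1}$ are unchanged. Computed with unchanged $b_{s+i}$, the difference $\tilde x_{s+i}-x_{s+i}$ vanishes on $\{\zeta=0\}$. By Lemma \ref{Shift} it is congruent to the constant $\delta_{s+i-1}$ modulo $y_{s+i}$. So $\delta_{s+i-1}=0$, and the claim follows by induction on $i$.

\medskip\noindent\textbf{Step 3: The remaining nodes.} By \eqref{Start}, Step 2 applies with $(d,e,k)=(3,1,L)$. It gives order $\ge L$ at the node $l+L+1$. Applying it again with $(d,e,k)=(L,L,2)$, we get order $\ge2L-3=M+2$ at the node $M$. By Lemma \ref{Shift} (3), the order is at least $2$ at all nodes $M,\dots,2M=N-1$. Thus $\varphi_s=0$ at these nodes, and no further mark changes. In particular $\varphi_{M+1}=0$, so the shift acts trivially on the feathers of $\mathsf m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exotic}]
Let $\sigma_t$ arise from $\sigma_0$ by replacing every node $\mathsf f=(0,x,0)$ by $(t,x,0)$. Put $V_t=V_{\sigma_t}$. These surfaces are smooth, since all roots are simple.

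The only feathers that contain later centers are those of the nodes $\mathsf f$, except the last one. In the planes of the following nodes, the closure of such a feather is the line $\{x_s=b_s\}$, up to and including the first node with $a_s\ne b_s$. That node is $\mathsf q$, $\mathsf j$ or the reversal of $\mathsf j$, and it comes before the next $\mathsf f$. There we have $Q_s(b_s)\neq0$. So no further center lies on the feather, and its closure meets the boundary component of that node.

This description does not involve $t$. Hence the weighted dual graph of the extended divisor does not depend on $t$. It also shows that every curve in $\bar V_{\sigma_t}$ meets $D$. As $D$ is connected and $(C_0+C_1)^2>0$, the divisor $D$ is the support of an effective divisor that is positive on each of its components. By the Nakai--Moishezon criterion this divisor is ample, so $V_t$ is a Gizatullin surface. There are no inner nodes, and no two adjacent nodes both carry feathers. So $E=\emptyset$, and (1) is proved.

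For $t\ne0$ all $Q_s(b_s)$ are non-zero. So $\sigma_t\in\Omega$, and the reversed completion is a $(-1)$-completion. Now (2) follows from Corollary \ref{Omega} and Theorem \ref{Main}.

By Theorem \ref{General} (1) and Proposition \ref{Frozen}, every presentation of $V_0$ arises from marks in $S_0$ by an affine change and possibly a reversal. All these presentations have $Q_1(a_1)=0$. By Lemma \ref{Existence}, $V_0$ has no $(-1)$-completion. Finally, by Proposition \ref{Frozen} the function $y$ vanishes on the $\cG$-orbits of the $r$ points $F\cap F^\vee$ of the node $\mathsf m$. These points lie outside $O$ by Theorem \ref{General} (2), which proves (3).
\end{proof}

\end{document}
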